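\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmAB}{Theorem AB}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\bj}{\mathbf j}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title[Algebraic numbers and pushdown automata]
{On algebraic numbers and pushdown automata: a proof without the Subspace Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamczewski, Cassaigne and Le Gonidec proved that no deterministic pushdown
automaton computes the digits of an algebraic irrational number in an integer
base. Their proof depends on the $p$-adic Subspace Theorem. We give a short and
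complete proof that quotes no theorem on Diophantine approximation. Apart from
linear algebra, it needs only Wronskians and the basic properties of algebraic
functions of one variable. It includes the case of finite automata, which was
stated by Cobham and first settled by Adamczewski and Bugeaud.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The digits of a number such as
$$
\sqrt2=1.414\,213\,562\,373\cdots
$$
are expected to obey no simple rule. One way to make this precise is to ask
which machines can produce them. In 1965, Hartmanis and Stearns \cite{HS} asked
whether a multitape Turing machine can write the first $n$ digits of an
algebraic irrational number in $O(n)$ steps. The question appears to be still
open, and progress has come from weaker machines. The following result was
stated by Cobham \cite{Co} in 1968 and proved by Adamczewski and Bugeaud
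\cite{AB}.

\begin{thmAB}
A real number whose expansion in an integer base is generated by a finite
automaton is rational or transcendental.
\end{thmAB}

Adamczewski, Cassaigne and Le Gonidec then showed that giving the automaton a
stack does not help. This is the main theorem of \cite{ACL}, and it is the
result we prove here.

\begin{thm}\label{thm:main}
Let $b,k\ge2$ be integers. A real number whose base-$b$ expansion is generated
by a deterministic $k$-pushdown automaton is rational or transcendental.
\end{thm}

The proof in \cite{ACL} has two parts. The first finds long repeated blocks in
the output of the machine. The second applies the criterion of Adamczewski,
Bugeaud and Luca \cite{ABL}, a consequence of the $p$-adic Subspace Theorem of
Schmidt and Schlickewei. Nearly all of the difficulty lies in that theorem,
whose proof calls on height estimates, Roth's lemma and the geometry of numbers
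(see \cite[Chapters 6 and 7]{BG}). For Theorem~AB there is a second route,
through Mahler's method \cite{Ph,AF17}, which Adamczewski and Faverjon have made
elementary \cite{AF23}. It starts from a finite system of functional equations,
with one function for each state of the automaton, whereas a pushdown automaton
may have infinitely many configurations. We know of no earlier proof of
Theorem~\ref{thm:main} that avoids the Subspace Theorem.

\medskip

Our proof removes the Subspace Theorem altogether. We use a feature of the
repeated blocks which the criterion of \cite{ABL} ignores: they occur at
\emph{every} scale $k^\ell$, always in the same proportions. One auxiliary
polynomial, chosen once and for all, then serves at all scales. The size of its
coefficients is irrelevant, so no heights appear, and the only Diophantine
inequality we need is that a nonzero integer has absolute value at least $1$.
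The part about automata is also shorter, since it needs neither a normal form
for the machine nor a distinction of cases.

\medskip

Several ideas are borrowed. The reduction to repeated blocks
(Lemma~\ref{lem:blocks}) is that of \cite{ACL}, and we prove it by the classical
device of minimizing the stack height (compare \cite[Section 4.7]{Sh}). The use
of polynomials in many variables and of Wronskians against a dense sequence of
approximations goes back to work of Siegel \cite{Si}, Schneider \cite{Sc} and
Mahler \cite{Ma} that predates Roth's theorem. Lemma~\ref{lem:zero} is a form of
their nonvanishing argument, with a parameter. Lemma~\ref{lem:curve} combines
Runge's method \cite{Ru} with a variant of the known fact that an algebraic
solution of a linear Mahler equation is rational \cite[Theorem 5.1.7]{Ni}. Our
contribution is to show that these old tools suffice to prove
Proposition~\ref{prop:crit}. None of the results just mentioned is assumed below.

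\medskip

Section~\ref{sec:def} describes the machines. The transcendence criterion is
stated and proved in Section~\ref{sec:crit}, and Theorem~\ref{thm:main} is
deduced from it in Section~\ref{sec:proof}. Section~\ref{sec:end} comments on
the scope of the argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pushdown automata}\label{sec:def}

In this section, we recall the model of computation of \cite{ACL}. We write
$\N=\{0,1,2,\ldots\}$ and $\Sigma_k=\{0,\ldots,k-1\}$. The set of finite words
over an alphabet $\Gamma$ is $\Gamma^*$, and $\epsilon$ is the empty word. For
$n\ge1$, the word $\langle n\rangle_k$ is the base-$k$ expansion of $n$, with
the most significant digit first and no leading zero.

A \emph{deterministic $k$-pushdown automaton} $\M$ consists of:
\begin{itemize}
\item a finite set of states $Q$, with an initial state $q_0$;
\item a finite stack alphabet $\Gamma$, and a bottom marker $\#\notin\Gamma$;
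\item a partial transition function $\delta$ from
$Q\times(\Gamma\cup\{\#\})\times(\Sigma_k\cup\{\epsilon\})$ to $Q\times\Gamma^*$;
\item an output function $\tau$ defined on $Q\times(\Gamma\cup\{\#\})$.
\end{itemize}
For each pair $(q,z)$, the set of $a$ for which $\delta(q,z,a)$ is defined is
either $\{\epsilon\}$ or $\Sigma_k$.

A \emph{configuration} is a state together with a stack word in $\#\Gamma^*$.
The length of this word is the \emph{height}, and its last letter is the
\emph{top symbol}. The machine starts from $(q_0,\#)$. In state $q$ with top
symbol $z$, it applies $\delta(q,z,\epsilon)$ if this is defined, which is
called an \emph{$\epsilon$-move}. Otherwise it reads the next input digit $a$
and applies $\delta(q,z,a)$. To apply $(q',W)$ is to enter the state $q'$ and to
replace $z$ by $W$, or by $\#W$ if $z=\#$. When the input is exhausted and no
$\epsilon$-move is possible, the machine stops and outputs the value of $\tau$
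at its state and top symbol.

\begin{defn}
The base-$b$ expansion of a real number $\xi$ is \emph{generated by $\M$} if,
for every $n\ge1$, the machine stops on the input $\langle n\rangle_k$ and
outputs the $n$-th base-$b$ digit of the fractional part $\{\xi\}$.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An elementary transcendence criterion}\label{sec:crit}

In this section, we prove the arithmetic statement behind
Theorem~\ref{thm:main}. Fix integers $b,k\ge2$ and set
$$
x_\ell:=b^{k^\ell}\qquad(\ell\ge0).
$$

\begin{prop}\label{prop:crit}
Let $\alpha$ be a real number and let $P\in\Z[X]$ be monic of degree $N\ge1$.
Assume that there are integers $p_0,p_1,p_2,\ldots$ such that
$$
p_\ell-\alpha P(x_\ell)=O(1/x_\ell).
$$
Then $\alpha$ is rational or transcendental.
\end{prop}

The plan is as follows. If $\alpha$ is algebraic, linear algebra gives a
polynomial which vanishes, with many of its derivatives, at points formed from
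$x_\ell$ and several of the integers $p_{\ell'}$. Lemma~\ref{lem:zero} turns
this into an equation in only two variables, and Lemma~\ref{lem:curve} shows
that such an equation forces $\alpha$ to be rational.

We use two textbook facts.
\begin{itemize}
\item[(W)] Over a field of characteristic zero, linearly independent polynomials
in one variable have a nonzero Wronskian.
\item[(P)] (Newton--Puiseux.) Let $A\in\Z[X,Y]$ be nonzero. There are an integer
$e\ge1$, a number field $L\subset\C$ and a finite set $\Psi\subset L((1/T))$ of
Laurent series, convergent for large $|T|$, such that for large $|t|$ the roots
of $A(t^e,Y)$ are the numbers $\psi(t)$ with $\psi\in\Psi$. Each $\psi$ can be
continued analytically along every path that avoids a certain finite subset
of $\C$.
\end{itemize}

\subsection{Two lemmas}

For $\bj\in\N^m$, we let $\partial^{\bj}$ denote differentiation $j_i$ times
with respect to $Y_i$, for each $i$. We never differentiate with respect to $X$.

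\begin{lem}\label{lem:zero}
Let $F\in\Z[X,Y_1,\ldots,Y_m]$ be nonzero, of degree at most $D_i$ in $Y_i$, and
set $s_i:=\prod_{h>i}(D_h+1)$. There is a nonzero $A\in\Z[X,Y]$ with the
following property. If $x,y_1,\ldots,y_m$ are real numbers and $A(x,y_i)\ne0$
for all $i$, then $\partial^{\bj}F(x,y_1,\ldots,y_m)\ne0$ for some $\bj$ with
$j_i<s_i$ for all $i$.
\end{lem}

\begin{proof}
For $m=1$, take $A=F$. For $m>1$, let $F^*\in\Z[X,Y_2,\ldots,Y_m]$ be a nonzero
coefficient of $F$ as a polynomial in $Y_1$, and let $A^*$ be associated with
$F^*$ by induction.

As a polynomial in $Y_2,\ldots,Y_m$, the polynomial $F$ has at most $s_1$
coefficients, which lie in $\Z[X,Y_1]$. Choose among them a basis
$f_1,\ldots,f_s$ of their span over $\Q(X)$. Then $s\le s_1$ and
\begin{equation}\label{eq:split}
v(X)F=\sum_{\nu=1}^s f_\nu(X,Y_1)\,g_\nu(X,Y_2,\ldots,Y_m)
\end{equation}
for some integer polynomials $v\ne0$ and $g_\nu$. By (W), the Wronskian
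$W(X,Y_1)$ of $f_1,\ldots,f_s$ with respect to $Y_1$ is nonzero. We take
$A:=vWA^*$.

Assume that $A(x,y_i)\ne0$ for all $i$. By the choice of $A^*$, there are
$j_2<s_2,\ldots,j_m<s_m$ for which the polynomial
$$
f(Y_1):=\partial^{(0,j_2,\ldots,j_m)}F(x,Y_1,y_2,\ldots,y_m)
$$
has a nonzero coefficient. Since $v(x)\ne0$, Equation \eqref{eq:split} shows
that $f$ is a nontrivial linear combination of the $f_\nu(x,Y_1)$. Since
$W(x,y_1)\ne0$, one of $f(y_1),f'(y_1),\ldots,f^{(s-1)}(y_1)$ is nonzero.
\end{proof}

\begin{lem}\label{lem:curve}
Let $A\in\Z[X,Y]$ be nonzero, and let $y_\ell$ be integers such that
$A(x_\ell,y_\ell)=0$ for all large $\ell$. If $y_\ell/x_\ell^{N_\ell}$ tends to
a real number $\alpha$ for some bounded sequence of integers $N_\ell$, then
$\alpha$ is rational.
\end{lem}

\begin{proof}
Take $e$, $L$ and $\Psi$ as in (P), and set $t_\ell:=x_\ell^{1/e}$. By a
\emph{ray} we mean an open half-line with origin $0$ in $\C$. Call a ray
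\emph{singular} for a convergent series in $\C((1/T))$ if the series cannot be
continued meromorphically from $\infty$ along the whole ray. By (P), there is
an integer $B\ge1$ such that each $\psi\in\Psi$ has at most $B$ singular rays.
For an integer $w\ge1$, the map $T\mapsto T^w$ is locally invertible away from
$0$ and sends exactly $w$ rays onto each ray. Hence $\psi(T^w)$ has exactly $w$
times as many singular rays as $\psi(T)$.

Set $m:=e[L:\Q]+1$ and fix a power $w=k^g>mB$. By the pigeonhole principle,
there are $\psi_1,\ldots,\psi_m\in\Psi$ such that, for infinitely many $\ell$,
\begin{equation}\label{eq:pattern}
y_{\ell+ig}=\psi_i(t_{\ell+ig})=\psi_i\bigl(t_\ell^{w^i}\bigr)
\qquad(1\le i\le m).
\end{equation}
We look for $c_1,\ldots,c_m\in\Z[X]$ of degree less than $D$, not all zero, such
that
$$
\Phi(T):=\sum_{i=1}^m c_i(T^e)\,\psi_i\bigl(T^{w^i}\bigr)
$$
contains only negative powers of $T$. There are $mD$ unknowns. We must cancel at
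most $eD+O(1)$ coefficients in $L$, which gives at most $(m-1)D+O(1)$
homogeneous linear equations over $\Q$. So a solution exists for large $D$, and
we fix one. For $\ell$ as in \eqref{eq:pattern}, the numbers $\Phi(t_\ell)$ are
integers and tend to $0$, so they are eventually zero. As $\Phi$ is holomorphic
at $\infty$, we get $\Phi=0$.

Let $j$ be the largest index with $c_j\ne0$. Then $\psi_j(T^{w^j})$ is a linear
combination over $\C(T)$ of the $\psi_i(T^{w^i})$ with $i<j$. It therefore has
at most $mBw^{j-1}<w^j$ singular rays, which means that $\psi_j$ has none. Thus
$\psi_j$ extends to a meromorphic function on the Riemann sphere minus $0$, a
domain which is star-shaped about $\infty$. Being algebraic, $\psi_j$ has at
most a pole at $0$, so it is a rational function.

We have $y_\ell=\psi_j(t_\ell)$ for infinitely many $\ell$. Keep infinitely many
of these for which $N_\ell$ has a fixed value $M$ and $k^\ell$ has a fixed
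remainder $r$ modulo $e$. Then $t_\ell=b^{r/e}v_\ell$ with integers
$v_\ell\to\infty$. The rational function
$$
\rho(T):=\psi_j(b^{r/e}T)\big/(b^rT^e)^M
$$
takes the rational value $y_\ell/x_\ell^{M}$ at each $v_\ell$. It is thus fixed
by every automorphism of $\C$, and so belongs to $\Q(T)$. Hence
$\alpha=\rho(\infty)$ is rational.
\end{proof}

\subsection{Proof of Proposition \ref{prop:crit}}

Assume that $\alpha$ is algebraic, of degree $d$. We show that it is rational.

\medskip

\noindent\emph{Parameters.} Set $c:=3N+1$ and choose $m\ge1$ such that
\begin{equation}\label{eq:m}
d(c+3)(c+1)^m<(c+2)^m.
\end{equation}
Choose powers $r_m,r_{m-1},\ldots,r_1$ of $k$, in this order, such that
$$
r_i\ge ms_i,\qquad\text{where}\quad s_i:=\prod_{h>i}\bigl((c+3)r_h+1\bigr).
$$
The largest of them is $R:=r_1$, so $w_i:=R/r_i$ equals $k^{\sigma_i}$ for some
$\sigma_i\in\N$. Note that $x_{\ell+\sigma_i}=x_\ell^{w_i}$. For
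$\bu\in[0,\infty)^m$, set $\|\bu\|:=\sum_i u_i/r_i$. Then
\begin{equation}\label{eq:s}
\|(1,\ldots,1)\|\le\|(s_1,\ldots,s_m)\|\le1.
\end{equation}
Let $H(t)$ be the number of $\bu\in\N^m$ with $\|\bu\|\le t$. The corresponding
cubes $\bu+[0,1)^m$ cover the simplex $\|\cdot\|\le t$ and, by \eqref{eq:s}, lie
in the simplex $\|\cdot\|\le t+1$. With $V:=r_1\cdots r_m/m!$, it follows that
$$
Vt^m\le H(t)\le V(t+1)^m.
$$

\medskip

\noindent\emph{The auxiliary polynomial.} Let $F$ be a linear combination, with
unknown rational coefficients, of the monomials $X^aY_1^{u_1}\cdots Y_m^{u_m}$
such that
\begin{equation}\label{eq:support}
a+NR\|\bu\|\le(c+3)NR.
\end{equation}
The left-hand side is the degree of the monomial when $X$ has weight $1$ and
$Y_i$ has weight $Nw_i$. Since $P(X^{w_i})$ has degree $Nw_i$, the monomials
$X^aZ^{\bu}$ of
$$
G(X,Z_1,\ldots,Z_m):=
F\bigl(X,\,\alpha P(X^{w_1})+Z_1,\,\ldots,\,\alpha P(X^{w_m})+Z_m\bigr)
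$$
also satisfy \eqref{eq:support}. Their coefficients are linear forms in the
unknowns, with coefficients in $\Q(\alpha)$. We require them to vanish whenever
$\|\bu\|\le c$. The number of linear equations over $\Q$ that this imposes is at
most
$$
d\bigl((c+3)NR+1\bigr)H(c)\le d(c+3)(c+1)^m\,(NR+1)V.
$$
On the other hand, \eqref{eq:support} holds as soon as $a\le NR$ and
$\|\bu\|\le c+2$, so the number of unknowns is at least
$$
(NR+1)H(c+2)\ge(c+2)^m\,(NR+1)V.
$$
By \eqref{eq:m}, there is a solution $F\ne0$ with integer coefficients. We fix
it; it does not depend on $\ell$. Every monomial $X^aZ^{\bu}$ of $G$ now has
$\|\bu\|>c$, and hence $a<3NR$ by \eqref{eq:support}.

\medskip

\noindent\emph{Vanishing.} Let $\bj\in\N^m$ satisfy $\|\bj\|\le1$, and let
$\partial^{\bj}G$ be the corresponding derivative in the variables $Z_i$. Its
monomials $X^aZ^{\bu}$ have $a<3NR$ and $\|\bu\|>c-1=3N$. We evaluate them at
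$$
X=x_\ell,\qquad
Z_i=p_{\ell+\sigma_i}-\alpha P(x_\ell^{w_i})=O(x_\ell^{-w_i}).
$$
Each of them is $O\bigl(x_\ell^{\,a-R\|\bu\|}\bigr)$, and so tends to $0$ as
$\ell\to\infty$. But the value of $\partial^{\bj}G$ at this point is the integer
$\partial^{\bj}F(x_\ell,p_{\ell+\sigma_1},\ldots,p_{\ell+\sigma_m})$. There are
only finitely many such $\bj$. Therefore, for all large $\ell$,
\begin{equation}\label{eq:vanish}
\partial^{\bj}F(x_\ell,p_{\ell+\sigma_1},\ldots,p_{\ell+\sigma_m})=0
\qquad\text{whenever }\|\bj\|\le1.
\end{equation}

\medskip

\noindent\emph{Conclusion.} Let $A$ be given by Lemma~\ref{lem:zero}, applied to
$F$ with $D_i=(c+3)r_i$. By \eqref{eq:s}, Equation \eqref{eq:vanish} covers
every $\bj$ with $j_i<s_i$ for all $i$. So for each large $\ell$ there is an
index $i=i(\ell)$ with $A(x_\ell,p_{\ell+\sigma_i})=0$. Set
$y_\ell:=p_{\ell+\sigma_i}$ and $N_\ell:=Nw_i$ for this index. As $P$ is monic
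of degree $N$,
$$
y_\ell/x_\ell^{N_\ell}=p_{\ell+\sigma_i}/x_{\ell+\sigma_i}^N
\longrightarrow\alpha.
$$
By Lemma~\ref{lem:curve}, $\alpha$ is rational. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section, we find the repeated blocks and apply
Proposition~\ref{prop:crit}. Let the base-$b$ expansion
$\{\xi\}=\sum_{n\ge1}a_nb^{-n}$ be generated by a deterministic $k$-pushdown
automaton $\M$.

\begin{lem}\label{lem:blocks}
There are integers $1\le n<n'$ such that $a_{nk^\ell+i}=a_{n'k^\ell+i}$ for all
$\ell\ge0$ and $0\le i<k^\ell$.
\end{lem}

\begin{proof}
Say that a configuration is \emph{attached} to $n$ if it occurs in the
computation on $\langle n\rangle_k$ after the last digit has been read. Given
$n_0\ge1$, choose a configuration of least height among all those attached to
integers $n\ge n_0$. Write it as $(q,Sz)$, with top symbol $z$, and let
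$n\ge n_0$ be an integer to which it is attached.

Let $W\in\Sigma_k^*$. The computation on $\langle n\rangle_kW$ passes through
$(q,Sz)$. Every later configuration is attached to an integer at least $n$, so
its height is at least that of $(q,Sz)$. Hence no letter of $S$ ever comes to
the top again, and the output on $\langle n\rangle_kW$ is determined by $q$, $z$
and $W$.

As $n_0$ is arbitrary, we obtain infinitely many integers $n$ in this way. Two
of them, $n<n'$, have the same pair $(q,z)$. The outputs on
$\langle n\rangle_kW$ and $\langle n'\rangle_kW$ then agree for every $W$, and
it remains to let $W$ run through the words of length $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n<n'$ as in Lemma~\ref{lem:blocks} and set $\alpha:=\{\xi\}/b$. Modulo
$1$, we have
$$
\alpha x_\ell^{n}\equiv\sum_{i\ge0}\frac{a_{nk^\ell+i}}{b^{i+1}}
\qquad\text{and}\qquad
\alpha x_\ell^{n'}\equiv\sum_{i\ge0}\frac{a_{n'k^\ell+i}}{b^{i+1}}.
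$$
The two series share their first $k^\ell$ terms, so their sums differ by at most
$b^{-k^\ell}=1/x_\ell$. Thus $\alpha(x_\ell^{n'}-x_\ell^{n})$ is within
$1/x_\ell$ of an integer, for every $\ell$. Proposition~\ref{prop:crit}, with
$P=X^{n'}-X^n$, shows that $\alpha$ is rational or transcendental. The same then
holds for $\xi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:end}

We close with two comments on how far the argument reaches.

\subsection{Other models of computation}

The machine enters only through Lemma~\ref{lem:blocks}. The proof therefore
applies to every one-way machine for which two different inputs
$\langle n\rangle_k$ and $\langle n'\rangle_k$ cannot be told apart by any
continuation. This recovers the extension given in \cite[Section 5.3]{ACL}. For
a finite automaton, any two integers leading to the same state will do, which
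gives Theorem~AB.

We do not recover the full criterion of \cite{ABL}, which allows repetitions at
arbitrarily sparse scales. Nor do we treat the other theorem of \cite{ACL}, on
morphisms with exponential growth, where the scales need not form a geometric
progression.

\subsection{The role of Lemma \ref{lem:curve}}

Until its last line, the proof of Proposition~\ref{prop:crit} uses only that
$x_\ell\to\infty$ and that $x_{\ell+1}$ is a fixed monic integer polynomial of
degree $k$ in $x_\ell$. That alone cannot suffice. With $\theta=3+2\sqrt2$, the
integers
$$
\tilde x_\ell=\theta^{2^\ell}+\theta^{-2^\ell}
\qquad\text{and}\qquad
\tilde p_\ell=\sqrt2\,\bigl(\theta^{2^\ell}-\theta^{-2^\ell}\bigr)
$$
satisfy $\tilde x_{\ell+1}=\tilde x_\ell^2-2$ and
$\tilde p_\ell-\sqrt2\,\tilde x_\ell=O(1/\tilde x_\ell)$. As the argument leads
one to expect, the points $(\tilde x_\ell,\tilde p_\ell)$ lie on a curve, namely
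$Y^2=2(X^2-4)$. Lemma~\ref{lem:curve} is the step that rules out such curves for
the map $X\mapsto X^k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
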